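\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\tcr}{\widetilde{\operatorname{cr}}}

\title{Almost all string graphs need $\Theta(n^2\log n)$ crossings,\\ and convex sets attain this bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some string graphs can be represented only by curves that cross exponentially many times. For a {\em typical} string graph on $n$ vertices, it was known that $2n$ crossings per pair of curves suffice, and that no constant number does. We prove that the minimum total number of crossings in a representation of almost every string graph is $\Theta(n^2\log n)$, so the average pair crosses $\Theta(\log n)$ times. These crossings cannot be spread evenly: in every representation some pair crosses $\Omega(\log^2 n/\log\log n)$ times, while $O(\log^3 n)$ crossings per pair are enough. The lower bounds hold for arbitrary curves. The two upper bounds are attained simultaneously by the boundaries of plane convex sets.
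\end{abstract}

\section{Overview}

By a {\em curve} we mean a simple arc in the plane. A {\em representation} of a graph $G$ assigns a curve $\gamma_v$ to each vertex $v$, so that $\gamma_u$ meets $\gamma_v$ exactly when $uv$ is an edge. We require the number $\cro(u,v)=|\gamma_u\cap\gamma_v|$ to be finite for $u\ne v$. The graphs that have a representation are the {\em string graphs}, and $\textsc{String}_n$ is the set of those with vertex set $[n]=\{1,\ldots,n\}$. A statement holds for {\em almost every} string graph if the proportion of $\textsc{String}_n$ for which it fails tends to $0$.

\smallskip

Much of the difficulty of string graphs, which go back to Benzer \cite{Be59} and Sinden \cite{Si66}, comes from the number of times their curves may have to cross. There are two standard ways to measure this:
$$x(G)=\min\sum_{\{u,v\}}\cro(u,v),\qquad\qquad k(G)=\min\max_{\{u,v\}}\cro(u,v),$$
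where the minima are taken over all representations of $G$. The graphs with $k(G)\le k$ are known as {\em $k$-string graphs}; see \cite{ChJ23}. Kratochv\'il and Matou\v sek \cite{KrMa91} showed that both parameters can be exponential in $n$. Exponential upper bounds, due to Schaefer and \v Stefankovi\v c \cite{ScSt04} and to Pach and T\'oth \cite{PaT02}, were the key to deciding whether a graph is a string graph.

What happens for a typical string graph? Pach and T\'oth \cite{PaT06} proved that $|\textsc{String}_n|=2^{(3/8+o(1))n^2}$, and that for fixed $k$ only $2^{o(n^2)}$ of these graphs are $k$-string graphs. Thus, $k(G)$ is typically unbounded. In the other direction, Pach, Reed, and Yuditsky \cite{PRY} confirmed a conjecture of Janson and Uzzell \cite{JaU17} on the typical structure. Call a graph {\em canonical} if its vertex set is the disjoint union of five cliques $V_1,\ldots,V_5$, with no edge between $V_4$ and $V_5$.

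\begin{theorem}[\cite{PRY}]\label{pry}
Almost every string graph is canonical, with $V_1$, $V_2$, $V_3$, and $V_4\cup V_5$ all of size $(\frac14+o(1))n$. Every canonical graph is the intersection graph of a family of plane convex sets, and hence a string graph.
\end{theorem}

They also observed that an intersection graph of $n$ convex sets has $k(G)\le 2n$. For almost every string graph, this places $k(G)$ between $\omega(1)$ and $2n$, and $x(G)$ between $\Omega(n^2)$ and $O(n^3)$. We are not aware of any better bounds. We determine the order of magnitude of $x(G)$, and we determine $k(G)$ up to a factor of $\log n\log\log n$. All logarithms are binary.

\begin{theorem}\label{total}
There are constants $c,C>0$ such that almost every $G\in\textsc{String}_n$ satisfies
$$c\,n^2\log n\le x(G)\le C\,n^2\log n.$$
\end{theorem}

\begin{theorem}\label{rank}
There are constants $c,C>0$ such that almost every $G\in\textsc{String}_n$ satisfies
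$$c\,\frac{\log^2 n}{\log\log n}\le k(G)\le C\log^3 n.$$
\end{theorem}

In particular, almost all string graphs are $O(\log^3n)$-string graphs. On the other hand, almost none of them is an $O(\log n)$-string graph, although $O(\log n)$ crossings per pair suffice on average. We do not know the correct exponent of $\log n$ in Theorem~\ref{rank}.

The upper bounds follow from Theorem~\ref{pry} and the next result, once we delete from the boundary of each set a short open arc that meets no other boundary.

\begin{theorem}\label{convex}
Every canonical graph on $n$ vertices is the intersection graph of a family of compact convex sets in the plane with the following properties. Two sets intersect if and only if their boundaries do. Any two boundaries have $O(\log^3 n)$ common points, and the sum of these numbers over all pairs is $O(n^2\log n)$.
\end{theorem}

So convex sets not only represent a typical string graph, they do so essentially as economically as any curves can.

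\begin{corollary}
Almost every string graph $G$ is the intersection graph of plane convex sets whose boundaries intersect $O(x(G))$ times in total.
\end{corollary}

The closest earlier work concerns tangencies. Fox, Frati, Pach, and Pinchasi \cite{FFPP10} considered two families of $n$ $x$-monotone curves, one lying above the other, such that every curve of the first family touches every curve of the second. They showed that $\Omega(n^2\log n)$ crossings are needed, and that this order is attained. For arbitrary curves with $\Omega(n^2)$ touchings, Pach, Rubin, and Tardos \cite{PRT18} proved that the number of crossings exceeds $n^2$ by a factor of at least a small power of $\log\log n$. Our construction and our count of crossings at different scales are inspired by \cite{FFPP10}. However, a representation of a given graph need not contain any touching, and its curves need not be monotone. We show that the graph itself forces every representation to have a hidden ``$x$-coordinate''.

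\smallskip

The inequality behind Theorem~\ref{rank} also applies to Davenport--Schinzel sequences. Let $\lambda_s(n)$ be the maximum length of a sequence on $n$ letters with no immediate repetition and no alternating subsequence $abab\ldots$ of length $s+2$. The pigeonhole bound $\lambda_s(n)\le s\binom n2+1$ is known to be tight up to a constant factor for $s\ge n^{\varepsilon}$ \cite{WP18}, and asymptotically tight for $s\gg\sqrt n$ \cite{Ge26}. Wellman and Pettie \cite{WP18} pointed out that $\lambda_s(n)=\Theta(sn^2)$ might hold for all $s\ge\log n$. It does not.

\begin{corollary}\label{ds}
There is a constant $c>0$ such that $\lambda_s(n)<n^2$ whenever $n$ is large and $s\le c\log^2n/\log\log n$.
\end{corollary}

The plan of the paper is as follows. Section~\ref{alt} contains two inequalities on the number of alternations between random sets of integers. Theorem~\ref{convex} is proved in Section~\ref{upper}. In Section~\ref{order}, we extract a linear order from an arbitrary representation of a typical string graph. In Section~\ref{final}, we apply the two inequalities to this order and obtain the lower bounds. Two routine lemmas and Corollary~\ref{ds} are proved in the appendix.

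\section{Alternations between random sets}\label{alt}

Let $K=2^L$. For $T,T'\subseteq[K]$, let $\nu(T,T')$ be the largest number of pairwise disjoint intervals, each of which meets both $T$ and $T'$. Clearly, $\nu\le K$, and $\nu$ does not increase if we pass to subsets. If $J_1,J_2,\ldots$ are disjoint intervals, then
\begin{equation}\label{super}
\nu(T,T')\ge\sum_i\nu(T\cap J_i,T'\cap J_i).
\end{equation}
For $0\le j\le L$, cut $[K]$ into $2^j$ intervals of equal length, called the intervals of {\em level $j$}. Let $M_j(T)$ be the number of them that meet $T$.

Throughout this section, $T$ is a random subset of $[K]$ with an {\em arbitrary} distribution, $T'$ is an independent copy of $T$, and $Q_j=\E M_j(T)$. Our first inequality is a form of the level counting in \cite{FFPP10}.

\begin{lemma}\label{first}
$\displaystyle \E\,\nu(T,T')\ge\frac1{32}\sum_{j=0}^L\frac{Q_j^2}{2^j}-\frac12.$
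\end{lemma}

\begin{proof}
For $t\in T$, let $t^-$ be the preceding element of $T\cup\{0\}$, and call $g_t=[t^-,t]$ a {\em gap} of $T$. Let $h$ be the number of gaps that meet $T'\cup\{0\}$. Apart from the first gap, each of these meets both $T$ and $T'$. The gaps of odd rank are pairwise disjoint, and so are those of even rank. Hence, $h\le2\nu(T,T')+1$.

For an interval $g$, let $p(g)$ be the probability that $T'\cup\{0\}$ meets $g$. Let $F(u)$ be the expected number of gaps $g$ of $T$ with $p(g)>u$. Then $\E h=\int_0^1F(u)\,du$.

Fix an interval $I$ of level $j$, and let $\rho(T)$ be the last element of $T\cup\{0\}$ before $I$. Suppose that $T$ meets $I$, and let $t$ be its first element there. The gap $g_t$ contains $\rho(T')$ whenever $\rho(T')\ge\rho(T)$, so
$$p(g_t)\ge\pi(T):=\Pr\nolimits_{T'}[\rho(T')\ge\rho(T)].$$
Since $T$ and $T'$ have the same distribution, $\Pr[\pi(T)\le u]\le u$. Therefore, with probability at least $\Pr[T\cap I\neq\emptyset]-u$, some gap $g$ with $p(g)>u$ ends in $I$. Summing over $I$, we get $F(u)\ge Q_j-2^ju$.

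Put $u_j=Q_j/2^{j+1}\le\frac12$. For $u\le u_j$, we have $F(u)\ge2^ju$. A sum of distinct powers of $2$ is at most twice its largest term, so $F(u)\ge\frac12\sum_{j:\,u\le u_j}2^ju$. Integration gives
$$\E h\ge\frac14\sum_j2^ju_j^2=\frac1{16}\sum_j\frac{Q_j^2}{2^j}.\qedhere$$
\end{proof}

If $Q_j$ is of order $2^{j/2}$ for all $j$, then Lemma~\ref{first} gives $\Omega(L)$ alternations on average. We now show that nearly $L^2$ alternations occur with non-negligible probability. The idea is to condition on a common point $t$ of $T$ and $T'$, and to apply Lemma~\ref{first} at each of the $L$ scales around $t$. This is modeled on the spine decomposition of a branching process \cite{LPP95}, but no independence inside $T$ is assumed.

\begin{lemma}\label{second}
There is a constant $c>0$ such that the following holds for all large $L$. If $\E|T|\ge\sqrt K/L$, then
$$\Pr\left[\nu(T,T')>c\,\frac{L^2}{\log L}\right]>K^{-3}.$$
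\end{lemma}

\begin{proof}
Let $c=2^{-34}$ and $s=cL^2/\log L$, and suppose that $\Pr[\nu(T,T')>s]\le K^{-3}$. Delete from $T$ every $t$ for which $q_t=\Pr[t\in T]$ is less than $1/K$. This preserves our assumption on $\nu$ and lowers $\E|T|$ by at most $1$. So now $Q:=\E|T|\ge\sqrt K/(2L)$. As $\nu\le K$, we have $\E\nu(T,T')\le s+1$, and for every remaining $t$,
\begin{equation}\label{cond}
\E[\nu(T,T')\mid t\in T\cap T']\le s+K\cdot K^{-3}\cdot K^2=s+1.
\end{equation}
In particular, Lemma~\ref{first} gives $Q_j\le L2^{j/2}$ for all $j$.

Choose $t$ with probability $q_t/Q$, and then choose $T$ conditioned on $t\in T$. Write $\E^*$ for the expectation in this experiment, so that $\E^*\varphi(T,t)=\frac1Q\E\sum_{t\in T}\varphi(T,t)$ for every function $\varphi$. Let $J_j(t)$ be the interval of level $j$ containing $t$, and set
$$n_j=|T\cap J_j(t)|,\qquad z_j=n_j\sqrt{2^j/K},\qquad\psi_j=\E^*\log z_j.$$
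Note that $z_L=1$. We have $\E^*(1/n_j)=Q_j/Q$, so $\E^*(1/z_j)\le2L^2$. By Jensen's inequality,
\begin{equation}\label{psilow}
\psi_j\ge-3\log L.
\end{equation}

The sets $J'_i(t)=J_{i-1}(t)\setminus J_i(t)$, for $1\le i\le L$, are pairwise disjoint, and $J'_i(t)$ is an interval of level $i$. For $1\le i\le j\le L$, define
$$r_{ij}=2^{(i-j)/2}\,\E^*M_j\bigl(T\cap J'_i(t)\bigr)\ge0.$$
Fix $t$, and apply Lemma~\ref{first} inside each $J'_i(t)$ to the distribution of $T\cap J'_i(t)$ conditioned on $t\in T$. Add the results using (\ref{super}), and compare with (\ref{cond}). Averaging over $t$ and using the convexity of the square, we obtain
\begin{equation}\label{squares}
\sum_{i\le j}r_{ij}^2\le32\left(s+1+\frac L2\right)\le64s.
\end{equation}

To bound the $r_{ij}$ from below, observe that $u\in J'_i(t)$ if and only if $t\in J'_i(u)$. Thus, for every fixed $T$,
$$\sum_{t\in T}M_j\bigl(T\cap J'_i(t)\bigr)=\sum_{t\in T}\ \sum_{u\in T\cap J'_i(t)}\frac1{|T\cap J_j(u)|}=\sum_{u\in T}\frac{|T\cap J'_i(u)|}{|T\cap J_j(u)|}.$$
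It follows that
$$r_{ij}=2^{(i-j)/2}\,\E^*\frac{n_{i-1}-n_i}{n_j}=\E^*\frac{\sqrt2\,z_{i-1}-z_i}{z_j}.$$
We sum this over $\ell$ consecutive values of $i$ and apply Jensen's inequality again. For $1\le\ell\le j$, this yields
\begin{equation}\label{tele}
\sum_{i=j-\ell+1}^jr_{ij}\ \ge\ (\sqrt2-1)\sum_{d=1}^\ell\E^*\frac{z_{j-d}}{z_j}-1\ \ge\ (\sqrt2-1)\sum_{d=1}^\ell2^{\psi_{j-d}-\psi_j}-1.
\end{equation}

First take $j=\ell=L$. By (\ref{squares}), the left-hand side of (\ref{tele}) is at most $\sqrt{64sL}\le L^{3/2}$. Since $\psi_L=0$, we get $\psi_i\le2\log L$ for all $i$. In view of (\ref{psilow}), any two of the $\psi_i$ differ by at most $5\log L$.

Now take $\ell=\lfloor L/\log L\rfloor$. For each $d\le\ell$, the sum $\sum_{j=\ell}^L(\psi_{j-d}-\psi_j)$ telescopes to $d$ differences, so it is at least $-5d\log L\ge-5L$. It has at least $L/2$ terms, so their mean is at least $-10$. By convexity, $\sum_{j=\ell}^L2^{\psi_{j-d}-\psi_j}\ge2^{-11}L$. Summing (\ref{tele}) over $\ell\le j\le L$, we find at most $\ell L$ of the numbers $r_{ij}$ whose sum is at least
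$$(\sqrt2-1)2^{-11}\ell L-L\ge2^{-13}\ell L.$$
By the Cauchy--Schwarz inequality, $\sum r_{ij}^2\ge2^{-26}\ell L\ge2^{-27}L^2/\log L>64s$. This contradicts (\ref{squares}).
\end{proof}

\section{Convex sets with few crossings--Proof of Theorem~\ref{convex}}\label{upper}

The main task is to realize an arbitrary bipartite graph between two cliques $A$ and $B$. We do this by recursive halving, as in the construction of \cite{FFPP10}. If the same halving were used in all branches of the recursion, some pairs of curves would cross a linear number of times. We therefore halve afresh, at random, in every branch. A related idea, with algebraic designs in place of random choices, was used by Wellman and Pettie \cite{WP18}.

A {\em splitting tree} for disjoint sets $A$ and $B$ is a rooted binary tree whose nodes are labeled by pairs $(A',B')$ of nonempty sets $A'\subseteq A$, $B'\subseteq B$. The root is $(A,B)$, and at the leaves both sets are singletons. The two children of any other node are obtained by dividing one of its two sets into two parts and keeping the other set. For distinct $u,v$, both in $A$ or both in $B$, let $w(u,v)$ be the number of nodes that contain both $u$ and $v$.

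\begin{lemma}\label{tree}
If $|A|=|B|=2^L$ with $L\ge1$, then there is a splitting tree with $w(u,v)\le128L^3$ for all pairs, and $\sum_{\{u,v\}}w(u,v)\le6L\cdot4^L$.
\end{lemma}

\begin{proof}
Say that a node has {\em order $r$} if both of its sets have size $2^r$. At a node $(A',B')$ of order $r\ge1$, divide $B'$ into two equal parts uniformly at random. At each of the two children, divide $A'$ in the same way. All these choices are independent, and the four grandchildren have order $r-1$.

Fix a pair $u,v$ and a node of order $r$ containing both. Let $\kappa\in\{0,1,2\}$ be the number of its grandchildren that contain both. A random halving keeps $u$ and $v$ together with probability less than $\frac12$, so $\E\kappa\le1$, whether $u,v\in A$ or $u,v\in B$. Let $W_r$ be the number of nodes containing $u$ and $v$ in the subtree rooted at our node, and let $W_0=0$. Then $W_r$ is at most $3$ plus the sum of $\kappa$ copies of $W_{r-1}$, independent of each other and of $\kappa$. Hence, $\E W_L\le3L$.

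Let $\theta=1/(32L^2)$ and $1+y_r=\E e^{\theta W_r}$. For $m\ge1$, convexity gives $m^\kappa\le1+\kappa(m^2-1)/2$. Thus,
$$1+y_r\le e^{3\theta}\,\E(1+y_{r-1})^\kappa\le(1+4\theta)\left(1+y_{r-1}+\frac{y_{r-1}^2}2\right).$$
If $y_{r-1}\le8\theta L$, then $y_{r-1}\le\frac14$ and $y_{r-1}^2/2\le\theta$, so $y_r\le y_{r-1}+8\theta$. By induction, $y_L\le8\theta L\le\frac14$. Markov's inequality now gives $\Pr[W_L>128L^3]\le\frac54e^{-4L}$.

There are fewer than $4^L$ pairs. So the first assertion of the lemma fails with probability less than $\frac1{10}$, and the second fails with probability at most $\frac12$.
\end{proof}

Next we turn a splitting tree into a picture.

\begin{lemma}\label{functions}
Let $H$ be a bipartite graph with classes $A$ and $B$, fix a splitting tree for $A$ and $B$, and let $\varepsilon>0$. There are piecewise linear functions on $\mathbb R$, a convex function $f_a$ for each $a\in A$ and a concave function $g_b$ for each $b\in B$, such that
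\begin{enumerate}
\item[(a)] if $ab\notin E(H)$, then $f_a>g_b$ everywhere;
\item[(b)] if $ab\in E(H)$, then $f_a(x)<g_b(x)$ for some $x\in[-\varepsilon,\varepsilon]$;
\item[(c)] $f_a-f_{a'}$ has at most $w(a,a')$ zeros, and $g_b-g_{b'}$ has at most $w(b,b')$ zeros, for $a\ne a'$ and $b\ne b'$;
\item[(d)] all the functions are $\varepsilon$-Lipschitz and have absolute value at most $\varepsilon$ at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to satisfy (a), (c), and (b) with no restriction on $x$. The remaining conditions can then be achieved by shrinking the picture, first horizontally and then vertically. We use induction on the tree. For a leaf, take $g_b=0$ and $f_a=\pm1$.

Suppose that the root divides $B$ into $B_0$ and $B_1$. (If it divides $A$, reflect in the $x$-axis to exchange the roles of $A$ and $B$.) For $i=0,1$, let $f_a^i$ and $g_b^i$ be the functions obtained for the child $(A,B_i)$ with $\varepsilon=\frac1{10}$, and let $w_i$ be the count $w$ in the subtree of this child. Define
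$$f_a(x)=\max\bigl\{-x+f_a^0(x+1),\ x+f_a^1(x-1)\bigr\},\qquad
g_b(x)=\begin{cases}-x+g_b^0(x+1)&\text{if }b\in B_0,\\ \phantom{-}x+g_b^1(x-1)&\text{if }b\in B_1.\end{cases}$$
These functions are convex and concave, respectively, and (a) is immediate. The first term of the maximum is the larger one for $|x+1|\le\frac1{10}$, and the second is the larger one for $|x-1|\le\frac1{10}$. This gives (b).

The first term of the maximum is strictly decreasing and the second is strictly increasing. So $f_a$ changes from the first to the second at a single point $x_a$. Suppose that $x_a\le x_{a'}$. Then $f_a-f_{a'}$ has at most $w_0(a,a')$ zeros to the left of $x_a$, and at most $w_1(a,a')$ zeros to the right of $x_{a'}$. On $[x_a,x_{a'}]$ it is strictly increasing. The total is at most $w_0(a,a')+w_1(a,a')+1=w(a,a')$.

If $b$ and $b'$ lie in the same $B_i$, then (c) is inherited. Otherwise, $g_b-g_{b'}$ is strictly monotone and $w(b,b')=1$.
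\end{proof}

Note that $f_a-g_b$ has at most two zeros, because it is convex and is either positive everywhere or negative somewhere.

\begin{proof}[Proof of Theorem~\ref{convex}]
Let $V_1,\ldots,V_5$ be the five cliques. As in \cite{PRY}, we start with closed disks $D_1,\ldots,D_5$ with disjoint interiors, such that $D_i$ and $D_j$ touch unless $\{i,j\}=\{4,5\}$; they exist by Koebe's theorem \cite{Ko36}. For a touching pair, let $t_{ij}$ be the common point and $\ell_{ij}$ the common tangent line there. Choose small, pairwise disjoint neighborhoods $U_{ij}$ of the points $t_{ij}$. Enlarge each $D_i$ to a concentric disk $D_i'$, so slightly that $D_4'\cap D_5'=\emptyset$, and that $U_{ij}$ contains $D_i'\cap D_j'$ as well as the small caps that $\ell_{ij}$ cuts from $D_i'$ and $D_j'$.

For $v\in V_i$, let $D(v)$ be a translate of $D_i'$ by a tiny vector. For fixed $i$, we take these vectors to be distinct and parallel. Then any two of the circles $\partial D(v)$, $v\in V_i$, meet in two points, and a suitable choice of the direction keeps these points outside all the $U_{ij}$.

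For each touching pair $i<j$, add isolated vertices to the bipartite graph between $V_i$ and $V_j$ so that both classes have size $2^L$, where $n\le2^L<2n$. Apply Lemmas~\ref{tree} and~\ref{functions} to it with a tiny $\varepsilon$, and denote the resulting counts by $w_{ij}=w_{ji}$. Use coordinates in which $t_{ij}$ is the origin, $\ell_{ij}$ is the $x$-axis, and $D_i$ is above it. For $a\in V_i$ and $b\in V_j$, set
$$H(a,j)=\{(x,y):y\ge f_a(x)\},\qquad H(b,i)=\{(x,y):y\le g_b(x)\}.$$
Finally, for $v\in V_i$, let
$$C(v)=D(v)\cap\bigcap_jH(v,j),$$
where $j$ runs over the at most four indices for which $D_j$ touches $D_i$. This set is compact and convex. If $\varepsilon$ and the translations are small enough, it is obtained from $D(v)$ by removing one piece inside each $U_{ij}$. Moreover, $\ell_{ij}$ crosses $\partial D_i'$ and $\partial D_j'$ transversally. So by (d), each of the graphs drawn along $\ell_{ij}$ meets each circle $\partial D(v)$, $v\in V_i\cup V_j$, exactly twice.

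Let $u,v\in V_i$. The two common points of their circles lie on both $\partial C(u)$ and $\partial C(v)$. The number of common points of these two boundaries is at most $18+\sum_jw_{ij}(u,v)$.

Let $a\in V_i$ and $b\in V_j$ with $i<j$. If $(i,j)=(4,5)$, then $C(a)$ and $C(b)$ are disjoint. Otherwise, $C(a)\cap C(b)=D(a)\cap D(b)\cap H(a,j)\cap H(b,i)$. The point $t_{ij}$ is interior to $D_i'$ and $D_j'$, so by (a), (b), and (d), this set is nonempty if and only if $ab$ is an edge. In that case the boundaries meet, as neither set contains the other. They have at most $8$ common points.

The bounds in Lemma~\ref{tree} complete the proof.
\end{proof}

\section{Ordering the edges of a representation}\label{order}

We turn to the lower bounds. A representation is in {\em general position} if its curves are polygonal and each intersection point is a proper crossing of exactly two curves. The next two lemmas are routine, and their proofs are in the appendix.

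\begin{lemma}\label{genpos}
Every representation can be changed into one in general position, so that each $\cro(u,v)$ grows by a factor of at most $9$.
\end{lemma}

For vertices $u,v$ of a graph, put $\xi(u,v)=-1$ if they are adjacent, and $\xi(u,v)=1$ otherwise.

\begin{lemma}\label{quasi}
Almost every $G\in\textsc{String}_n$ contains disjoint cliques $V_1,V_2,V_3$, each of size at least $n/5$, such that for $i\ne j$ the matrix $(\xi(u,v))_{u\in V_i,v\in V_j}$ has operator norm at most $n^{3/4}$.
\end{lemma}

This is the only property of a typical string graph that we need. From now on, $n$ is large, $G$ is a graph as in Lemma~\ref{quasi}, and we fix a representation of $G$ in general position. Let
$$X=\sum_{\{u,v\}}\cro(u,v),\qquad k=\max_{\{u,v\}}\cro(u,v).$$

If $R\subseteq V_j$ is nonempty and $i\ne j$, then $\sum_{u\in V_i}\bigl(\sum_{v\in R}\xi(u,v)\bigr)^2\le n^{3/2}|R|$. Therefore:
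\begin{itemize}
\item[$(\ast)$] All but at most $9n^{3/2}/|R|$ vertices of $V_i$ have at least $|R|/3$ neighbors and at least $|R|/3$ non-neighbors in $R$.
\end{itemize}

Our first step is to use three of the curves as a frame for a constant fraction of the others.

\begin{lemma}\label{frame}
There are sets $A\subseteq V_1$ and $B\subseteq V_2$ of size $N=\lfloor n/45\rfloor$, and trees $\tau_v$ $(v\in A\cup B)$ drawn in a square, with the following properties.
\begin{enumerate}
\item[(a)] The root of $\tau_v$ lies on the top side if $v\in A$, and on the bottom side if $v\in B$. The rest of $\tau_v$ lies in the interior.
\item[(b)] Every intersection point is a proper crossing of exactly two trees. For $a\in A$ and $b\in B$, the trees $\tau_a$ and $\tau_b$ meet if and only if $ab\in E(G)$.
\item[(c)] For distinct $u,v$, both in $A$ or both in $B$, let $\tcr(u,v)=|\tau_u\cap\tau_v|$. Each of these numbers is at most $3k$, and their sum over all unordered pairs is at most $4X$.
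\end{enumerate}
\end{lemma}

\begin{proof}
By $(\ast)$, there is a vertex $c_0\in V_3$ such that, for $i=1,2$, the set $P_i$ of its neighbors and the set $R_i$ of its non-neighbors in $V_i$ both have size at least $n/15$. Delete from $P_i$ the $O(\sqrt n)$ vertices with fewer than $|R_{3-i}|/3$ non-neighbors in $R_{3-i}$. Also delete the at most $n/30$ vertices whose curves contain more than $60X/n$ crossings. At least $n/40$ vertices remain in each $P_i$. By $(\ast)$, there are non-adjacent vertices $a_0\in P_1$ and $b_0\in P_2$ among them.

Let $A$ consist of $N$ non-neighbors of $b_0$ in $R_1$, and let $B$ consist of $N$ non-neighbors of $a_0$ in $R_2$. Thus, $a_0$ is adjacent to all of $A$ and to none of $B\cup\{b_0\}$, and symmetrically for $b_0$. The vertex $c_0$ is adjacent to $a_0$ and $b_0$, and to none of $A\cup B$.

Take a minimal subarc of $\gamma_{c_0}$ joining $\gamma_{a_0}$ to $\gamma_{b_0}$. View the drawing on the sphere, and remove a thin open neighborhood of this subarc that avoids the curves of $A\cup B$. What remains is a closed topological disk. We regard it as a square, whose top side surrounds the end of the subarc on $\gamma_{a_0}$, and whose bottom side surrounds the other end. The remainder of $\gamma_{a_0}$ consists of two arcs starting on the top side.

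For $a\in A$, choose one of these two arcs that meets $\gamma_a$. Draw a {\em tail} that starts on the top side and runs closely alongside this arc until it first hits $\gamma_a$. Different tails are drawn parallel to each other, so they are disjoint. Let $\tau_a$ be the union of $\gamma_a$ and its tail, rooted at the start of the tail. Define $\tau_b$ for $b\in B$ in the same way, using $\gamma_{b_0}$.

A tail of $A$ meets no tree of $B$, and vice versa, so (a) and (b) hold. For $a,a'\in A$, we have
$$\tcr(a,a')\le\cro(a,a')+\cro(a,a_0)+\cro(a',a_0),$$
and similarly for $B$. The sum of these bounds is at most $X+2N\cdot60X/n\le4X$.
\end{proof}

Let $E$ be the set of edges of $G$ between $A$ and $B$. By the bound on the norm, $|E|=(\frac12+o(1))N^2$. For each $e=ab\in E$, choose a point $p_e\in\tau_a\cap\tau_b$ such that the path $\alpha_e$ in $\tau_a$ from the root to $p_e$ contains no other point of $\tau_b$. Let $\beta_e$ be the path in $\tau_b$ from $p_e$ to the root. Then $\sigma_e=\alpha_e\cup\beta_e$ is a simple arc from the top side to the bottom side. It divides the square into a left part and a right part.

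Call two edges $e=ab$ and $f=a'b'$ of $E$ {\em compatible} if neither $ab'$ nor $a'b$ is an edge. In this case $a\ne a'$ and $b\ne b'$, and we have
\begin{equation}\label{avoid}
\alpha_e\cap\beta_f=\alpha_f\cap\beta_e=\emptyset,\qquad p_e\notin\sigma_f,\qquad p_f\notin\sigma_e.
\end{equation}
For compatible $e$ and $f$, write $e\prec f$ if $p_e$ lies to the left of $\sigma_f$. The arcs $\sigma_e$ and $\sigma_f$ may cross many times. Nevertheless, this relation behaves well.

\begin{lemma}\label{linear}
On every set $M$ of pairwise compatible edges, $\prec$ is a linear order.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the top side and the paths $\alpha_e$, $e\in M$. Let $U$ be a thin regular neighborhood of $Z$ in the square. The relative boundary of $U$ consists of some closed curves and one arc $\lambda$, which goes from the left side to the right side. Every $\sigma_e$ must meet $\lambda$.

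Let $e\in M$. The path $\alpha_e$ lies in the interior of $U$. By (\ref{avoid}) and the choice of $p_e$, the path $\beta_e$ meets $Z$ only at $p_e$, and near this point $Z$ consists only of the end of $\alpha_e$. Hence, $\beta_e$ meets the boundary of $U$ in a single point $p'_e$, close to $p_e$. So $\sigma_e$ crosses $\lambda$ exactly once, at $p_e'$. The part of $\lambda$ before $p'_e$ is to the left of $\sigma_e$, and the part after it is to the right.

For $f\ne e$, the short piece of $\beta_e$ between $p_e$ and $p'_e$ avoids $\sigma_f$. It follows that $e\prec f$ if and only if $p'_e$ precedes $p'_f$ on $\lambda$.
\end{proof}

The following parity argument shows that alternations in $\prec$ force crossings.

\begin{lemma}\label{parity}
Let $u,v$ be distinct vertices, both in $A$ or both in $B$. Let $e_1,\ldots,e_r\in E$ be incident to $u$, and let $f_1,\ldots,f_r\in E$ be incident to $v$. Suppose that every $e_i$ is compatible with every $f_j$, and that $e_i\prec f_j$ if and only if $i\le j$. Then $\tcr(u,v)\ge r-1$.
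\end{lemma}

\begin{proof}
Assume that $u,v\in A$; in the other case, exchange the roles of the paths $\alpha$ and $\beta$. Walk along $\alpha_{e_i}$ from the root of $\tau_u$ to $p_{e_i}$. The side of $\sigma_{f_j}$ on which we start depends only on the order of the roots of $\tau_u$ and $\tau_v$. By (\ref{avoid}), we change sides exactly when we cross $\alpha_{f_j}$. So there is an $\eta\in\{0,1\}$, independent of $i$ and $j$, such that
$$\mathbf 1[e_i\prec f_j]\equiv\eta+\sum_{z\in\tau_u\cap\tau_v}\mathbf 1[z\in\alpha_{e_i}]\cdot\mathbf 1[z\in\alpha_{f_j}]\pmod2.$$
Regard both sides as $r\times r$ matrices over $\mathbb F_2$. The left-hand side is triangular with ones on the diagonal, so it has rank $r$. The right-hand side has rank at most $1+\tcr(u,v)$.
\end{proof}

Only about a quarter of all pairs of edges are compatible. But these pairs are distributed so evenly that the orders in Lemma~\ref{linear} fit together, with a polynomially small error. Given a list of the edges of $E$, an {\em inversion} is a compatible pair $e\prec f$ such that $f$ is listed before $e$.

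\begin{lemma}\label{list}
The edges of $E$ can be listed so that there are $O(N^{23/6})$ inversions.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the $0$--$1$ matrix of the compatibility relation on $E$, and let $\Gamma(e)$ be the set of edges compatible with $e$. The entry of $\Gamma$ for $ab$ and $a'b'$ is $\frac14(1+\xi(a,b'))(1+\xi(a',b))$. Let $\xi$ denote the $N\times N$ matrix $(\xi(a,b))$, and let $J$ denote an all-ones matrix of the appropriate size. Then $4\Gamma-J$ is a submatrix of a sum of three matrices indexed by $A\times B$. Up to permutations of their rows and columns, these are $\xi\otimes J$, $J\otimes\xi^{\mathsf T}$, and $\xi\otimes\xi^{\mathsf T}$. Therefore,
$$\Lambda:=\|\Gamma-J/4\|\le\tfrac14\bigl(2N\|\xi\|+\|\xi\|^2\bigr)=O(N^{7/4}).$$

Let $P(e)=\{g\in\Gamma(e):g\prec e\}$. We list the edges in non-decreasing order of $|P(e)|$.

Put $\Delta=N^{11/6}$. Call an ordered pair $(e,f)$ {\em irregular} if $|P(e)\cap\Gamma(f)|$ differs from $|P(e)|/4$ by more than $\Delta$. For fixed $e$, the sum over $f$ of the squares of these differences is at most $\Lambda^2|P(e)|=O(N^{11/2})$. So there are $O(N^{11/6})$ irregular pairs for each $e$, and $O(N^{23/6})$ altogether.

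Let $e\prec f$ be an inversion such that neither $(e,f)$ nor $(f,e)$ is irregular. Let $I(e,f)$ be the set of edges $g$, compatible with both, such that $e\prec g\prec f$. By Lemma~\ref{linear}, applied to the triples $\{e,f,g\}$, the set $P(f)\cap\Gamma(e)$ is the disjoint union of $P(e)\cap\Gamma(f)$ and $I(e,f)$. Since $|P(f)|\le|P(e)|$, we conclude that $|I(e,f)|\le2\Delta$.

It remains to bound, for fixed $e$, the size of the set
$$S=\{f\in\Gamma(e):e\prec f\text{ and }|I(e,f)|\le2\Delta\}.$$
By the definition of $\Lambda$, the set $S$ contains at least $\frac12(|S|^2/4-\Lambda|S|)$ unordered compatible pairs. If $g\prec f$ is such a pair, then $g\in I(e,f)$. So there are at most $2\Delta|S|$ of them. Thus, $|S|\le16\Delta+4\Lambda=O(N^{11/6})$, and summing over $e$ finishes the proof.
\end{proof}

\section{Completing the proofs of Theorems~\ref{total} and~\ref{rank}}\label{final}

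We keep the notation of Section~\ref{order}. By Lemmas~\ref{genpos} and~\ref{quasi}, it is enough to show that $X=\Omega(n^2\log n)$ and $k=\Omega(\log^2n/\log\log n)$.

Choose $K=2^L$ with $\frac12N^{1/100}<K\le N^{1/100}$, so that $L=\Theta(\log n)$. Cut the list in Lemma~\ref{list} into consecutive blocks $E_1,\ldots,E_K$, each containing at most $N^2/K$ edges. Let $h=N/(10K)$. For $v\in A\cup B$, define
$$T_v=\{t\in[K]:\ v\text{ is incident to at least }h\text{ edges of }E_t\}.$$
Let $Q_j^A$ and $Q_j^B$ be the averages of $M_j(T_v)$ over $v\in A$ and over $v\in B$, respectively. We need two claims. The first says that the sets $T_v$ are spread out, and the second says that their alternations are paid for by crossings.

\begin{claim}\label{spread}
For $0\le j\le L$, we have $Q_j^A+Q_j^B\ge\frac12\cdot2^{j/2}$.
\end{claim}

\begin{proof}
Call an edge $ab\in E_t$ {\em good} if $t\in T_a\cap T_b$. At most $2NKh=N^2/5$ edges are not good, so at least $N^2/4$ are good.

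For an interval $I$ of level $j$, let $m_I$ be the number of good edges in $\bigcup_{t\in I}E_t$. Let $A_I$ and $B_I$ be the sets of vertices $v$ in $A$ and in $B$, respectively, for which $T_v$ meets $I$. We have $m_I\le|A_I||B_I|$ and $m_I\le N^2/2^j$. Hence,
$$|A_I|+|B_I|\ge2\sqrt{m_I}\ge2m_I\cdot\frac{2^{j/2}}N.$$
Now sum over $I$ and divide by $N$.
\end{proof}

\begin{claim}\label{pay}
All but at most $N^2K^{-3}$ ordered pairs $(u,v)\in A\times A$ satisfy $u\ne v$ and
$$\nu(T_u,T_v)\le2\,\tcr(u,v)+3.$$
The same is true for $B$.
\end{claim}

\begin{proof}
By symmetry, it suffices to consider $A$. We discard a pair $(u,v)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $u=v$;
\item[(ii)] for some $t\in T_u$, fewer than $h/3$ of the vertices $b$ with $ub\in E_t$ are non-neighbors of $v$, or the same happens with $u$ and $v$ exchanged;
\item[(iii)] at least $h^2/9$ inversions consist of an edge at $u$ and an edge at $v$.
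\end{enumerate}
By $(\ast)$, for fixed $u$ and $t\in T_u$, the first alternative in (ii) holds for $O(N^{3/2}/h)$ vertices $v$. So (ii) removes $O(N^{3/2}K^2)$ pairs. By Lemma~\ref{list}, (iii) removes $O(N^{23/6}/h^2)=O(N^{11/6}K^2)$ pairs. As $K^5\le N^{1/20}$, we discard at most $N^2K^{-3}$ pairs in all.

Let $(u,v)$ be a remaining pair, and let $r=\lfloor\nu(T_u,T_v)/2\rfloor$. There are indices
$$t_1<t_1'<t_2<t_2'<\cdots<t_r<t_r'$$
with $t_i\in T_u$ and $t_i'\in T_v$. Choose $e_i$ uniformly at random among the edges $ub\in E_{t_i}$ for which $b$ is not adjacent to $v$. Choose $f_i$ uniformly at random among the edges $vb\in E_{t_i'}$ for which $b$ is not adjacent to $u$. These choices are independent, and in each of them there are at least $h/3$ options.

Every $e_i$ is compatible with every $f_j$, and $e_i$ is listed before $f_j$ if and only if $i\le j$. A given edge at $u$ and a given edge at $v$ are both chosen with probability at most $9/h^2$. Since (iii) does not hold, the expected number of inversions among the pairs $\{e_i,f_j\}$ is less than $1$. So for some choice there is none, and Lemma~\ref{parity} gives $\tcr(u,v)\ge r-1$.
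\end{proof}

\begin{proof}[Proof of Theorem~\ref{total}]
Let $\nu_A$ and $\nu_B$ be the averages of $\nu(T_u,T_v)$ over $A\times A$ and over $B\times B$. Apply Lemma~\ref{first} to $T_v$, where $v$ is a uniformly random vertex of $A$, and then do the same for $B$. By Claim~\ref{spread}, we have $(Q_j^A)^2+(Q_j^B)^2\ge2^j/8$ for every $j$. Hence,
$$\nu_A+\nu_B\ge\frac L{256}-1.$$
The pairs excluded in Claim~\ref{pay} contribute at most $K\cdot K^{-3}\le1$ to each average. So Claim~\ref{pay} and Lemma~\ref{frame}(c) give
$$\nu_A+\nu_B\le\frac{16X}{N^2}+8.$$
Therefore, $X=\Omega(N^2L)=\Omega(n^2\log n)$. The upper bound follows from Theorems~\ref{pry} and~\ref{convex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
By Claim~\ref{spread} with $j=L$, we may assume that the average of $|T_v|$ over $v\in A$ is at least $\sqrt K/4\ge\sqrt K/L$. By Lemma~\ref{second}, more than $N^2K^{-3}$ pairs $(u,v)\in A\times A$ satisfy $\nu(T_u,T_v)>cL^2/\log L$. Claim~\ref{pay} applies to at least one of them. For this pair, Lemma~\ref{frame}(c) gives
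$$c\,\frac{L^2}{\log L}<2\,\tcr(u,v)+3\le6k+3.$$
Thus, $k=\Omega(\log^2n/\log\log n)$. The upper bound again follows from Theorems~\ref{pry} and~\ref{convex}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{genpos}}

The union of the curves is a finite plane graph, so we may assume that the curves are polygonal. Take a small disk around each intersection point. To each curve entering the disk, assign a short segment near the center, so that these segments are in generic position and cross pairwise. Replace the part of the curve inside the disk by its segment, joined by straight segments to the one or two points where the curve meets the boundary of the disk. If there are two such points, at least one of the two ways of joining them gives a simple path. Any two of the new paths cross at least once and at most $9$ times, and the new representation is in general position. \qed

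\subsection{Proof of Lemma~\ref{quasi}}

Fix an ordered partition $V_1,\ldots,V_5$ of $[n]$. The graphs that are canonical with this partition are obtained by choosing freely the edges between the four classes $V_1$, $V_2$, $V_3$, and $V_4\cup V_5$. There are at most $2^{3n^2/8}$ of them.

For a uniformly random one, each of the three matrices in the lemma has independent, uniform $\pm1$ entries. The norm of such a matrix $\xi$ is at most twice the maximum of $y^{\mathsf T}\xi z$, where $y$ and $z$ run over $\frac14$-nets of the two unit spheres. These nets can be chosen to have at most $9^n$ points each. By Hoeffding's inequality,
$$\Pr\bigl[\|\xi\|>n^{3/4}\bigr]\le9^{2n}e^{-n^{3/2}/8}.$$
Summing over the $5^n$ partitions, we see that at most $2^{3n^2/8-\Omega(n^{3/2})}$ graphs have a canonical partition that violates the bound on the norms.

On the other hand, a single partition into four cliques, as equal in size as possible, already gives $2^{\lfloor3n^2/8\rfloor}$ string graphs. The lemma now follows from Theorem~\ref{pry}. \qed

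\subsection{Proof of Corollary~\ref{ds}}

Suppose that there is a Davenport--Schinzel sequence of order $s\ge1$ and length at least $n^2$ on $n$ letters. Choose $K=2^L$ with $\frac12n^{1/3}<K\le n^{1/3}$. Cut the sequence into $K$ consecutive blocks, each of length at least $n^2/(2K)$. A block with $q$ distinct letters has length at most $s\binom q2+1\le sq^2$, so $q\ge n/\sqrt{2Ks}$.

Let $T_v\subseteq[K]$ be the set of blocks that contain the letter $v$. For a uniformly random letter, $\E|T_v|\ge\sqrt{K/(2s)}\ge\sqrt K/L$, since $2s\le L^2$ for large $n$. Two independent random letters coincide with probability $1/n\le K^{-3}$. So by Lemma~\ref{second}, there are distinct letters $u,v$ with $\nu(T_u,T_v)=\Omega(\log^2n/\log\log n)$. These two letters form an alternating subsequence of length $\nu(T_u,T_v)$, which can be at most $s+1$. If the constant in the corollary is small enough, this is a contradiction. \qed

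\end{document}
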